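\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\Def}{\operatorname{Def}}
\nc{\Der}{\operatorname{Der}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
\nc{\Ext}{\operatorname{Ext}}
\nc{\Tor}{\operatorname{Tor}}
\nc{\MC}{\operatorname{MC}}
\nc{\ad}{\operatorname{ad}}
\nc{\gr}{\operatorname{gr}}
\nc{\holim}{\operatorname{holim}}
\nc{\dgar}{{\mathtt{dgart}^{\leq 0}(k)}}
\nc{\art}{{\mathtt{art}(k)}}
\nc{\CA}{\mathcal A}\nc{\CF}{\mathcal F}\nc{\CO}{\mathcal O}
\nc{\CR}{\mathcal R}\nc{\CW}{\mathcal W}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fk}{\mathfrak k}
\nc{\fl}{\mathfrak l}\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}
\nc{\Lot}{\otimes^{\mathbf L}}
\nc{\ol}{\overline}
\newenvironment{stat}[2]{\subsubsection{}\label{#2}\textbf{#1.}\ \itshape}{\par}

\begin{document}
\title{Deformations of unbounded homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
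\maketitle

\section{Introduction}

\subsection{}
Fix a dg operad $\CO$ over a field $k$ of characteristic zero, and an $\CO$-algebra $A$. Hinich \cite{H} attached to $A$ a functor $\Def_A$ from artinian local dg algebras to simplicial sets. He proved that it is the nerve $\Sigma_{T_A}$ of the tangent Lie algebra if $\CO$ and $A$ live in non-positive degrees.

We prove a version of this theorem with no hypothesis on $\CO$ or $A$: the nerve $\Sigma_{T_A}$ is always the sheafification of $\Def_A$ with respect to pure extensions of the base. We also determine when the sheafification can be omitted.

\subsection{}
Some change in the statement is unavoidable, because of the counterexample \cite[2.2]{H}. Pridham \cite{P} showed that $T_A$ always governs a different problem, that of contraderived deformations. He deduced that $\Def_A$ is a union of components of $\Sigma_{T_A}$, with equality if $H(A)$ is bounded above. For modules, and on the level of groupoids, this goes back to \cite{ELO}.

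It is also known that $\Sigma_{T_A}$ is the universal formal moduli problem under $\Def_A$, in the sense of \cite[\S5.1]{DAG}; see \cite{GY} and \cite[2.12]{P}. That universal property is formulated with dg bases and higher homotopies. It does not say how a given Maurer--Cartan element over an ordinary artinian ring is related to actual deformations.

\subsection{}
Our results are the following.

\subsubsection{}
Every base $R$ has an explicit finite extension $R^\sharp$, containing $R$ as a direct summand, over which all Maurer--Cartan elements of all algebras become deformations. Inequivalent elements stay inequivalent, and $R^\sharp$ is an ordinary ring if $R$ is. This leads to the sheafification theorem.

It also answers the suggestion of \cite[4.3.1]{H} to replace $T_A$ by a Lie algebra of ``tame'' derivations. If any dg Lie algebra describes even the sets $\pi_0\Def_A(R)$ for ordinary rings $R$, then $T_A$ already describes the spaces $\Def_A(R)$ for these rings.

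\subsubsection{}
One would like to decide whether $\Def_A=\Sigma_{T_A}$ from first order data, that is, from the action of $H(T_A)$ on $H(A)$. We give a necessary and sufficient condition of this kind for all algebras with perfect cotangent complex, with no finiteness or boundedness assumption on $H(A)$.

For general algebras we prove that no such condition exists. Moreover, for every $r\geq2$ the equality can hold over all bases with $\fm^r=0$ and fail over a base with $\fm^{r+1}=0$.

\subsubsection{}
The ring $R^\sharp$ is a truncated Rees algebra. Liftings to higher order and adic filtrations were used for the related curvature problem in \cite{LV} and \cite{LL}. Our counterexamples use Roos's way of producing Yoneda algebras that are not finitely generated \cite{R}, applied to a module modelled on the Stallings--Bieri groups.

\subsection{Content of the Sections}
Section~\ref{s-def} contains the definitions and the three theorems. In Section~\ref{s-rees} we construct $R^\sharp$ and prove descent for the nerve. Section~\ref{s-nil} deals with local nilpotence, and Section~\ref{s-yon} with the commutative algebra behind the counterexamples. The proofs are assembled in Section~\ref{s-final}. The Appendix states the known results on which we rely.

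\subsection{Notation}
Differentials have degree $+1$. The category $\dgar$ consists of the finite-dimensional non-positively graded commutative dg algebras $R=k\oplus\fm$, where $\fm$ is a nilpotent dg ideal. Those concentrated in degree zero form $\art$.

For a dg Lie algebra $\fg$ put $\Sigma_\fg(R)=\MC(\Omega_\bullet\otimes\fm\otimes\fg)$, where $\Omega_n$ is the polynomial de Rham algebra of the $n$-simplex. The functor $\Sigma_\fg$ takes surjections to Kan fibrations, and $\pi_0\Sigma_\fg(R)$ is the set of gauge classes of Maurer--Cartan elements \cite{Hd}.

A \emph{weight} is an additional $\mathbb Z$-grading, preserved by differentials and producing no signs.

\section{Effective deformations}\label{s-def}

Let $\CW(R)$ be the simplicial category of cofibrant $R\otimes\CO$-algebras in which an $n$-simplex of maps from $B$ to $B'$ is a quasi-isomorphism $B\to\Omega_n\otimes B'$. Replacing $A$ by a resolution, we assume it cofibrant. Following \cite{H}, $\Def_A(R)$ is the homotopy fibre at $A$ of the map of nerves induced by $\CW(R)\to\CW(k)$.

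Put $\fg=T_A=\Der(A,A)$. An element $z\in\MC(\fm\otimes\fg)$ defines the algebra $A_z=(R\otimes A,d+z)$.

\subsection{Definition}
A dg $R$-module $F$ which is free as a graded module is called \emph{effective} if $k\Lot_RF\to k\otimes_RF$ is a quasi-isomorphism. The element $z$ is effective if $A_z$ is.

By Proposition~\ref{comp}, $\Def_A(R)$ is naturally equivalent to the union of the components of $\Sigma_\fg(R)$ whose vertices are effective. We therefore write $\Def_A\subset\Sigma_\fg$.

\subsubsection{}
Let $\CA$ be either $\dgar$ or $\art$. A map $R\to R'$ in $\CA$ is \emph{pure} if it has a retraction as a map of dg $R$-modules. Pure maps are stable under composition and under underived base change. So they are the covers of a pretopology on $\CA^{\mathrm{op}}$.

A functor $\Phi$ from $\CA$ to simplicial sets is a \emph{sheaf} if
$$\Phi(R)\to\holim_{[n]\in\Delta}\Phi\bigl(R'^{\,\otimes_R(n+1)}\bigr)$$
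is a weak equivalence for every pure map $R\to R'$.

\begin{stat}{Theorem}{main}
Let $\CO$ be any dg operad over $k$ and $A$ any $\CO$-algebra.

\textup{(1)} Each $R\in\CA$ admits a pure map $R\to R^\sharp$ in $\CA$, independent of $\CO$ and $A$, such that $\Sigma_\fg(R)\to\Sigma_\fg(R^\sharp)$ takes values in $\Def_A(R^\sharp)$ and is injective on $\pi_0$.

\textup{(2)} The inclusion $\Def_A\subset\Sigma_\fg$ exhibits $\Sigma_\fg$ as the sheafification of $\Def_A$ on $\CA$.

\textup{(3)} The following conditions on functors on $\CA$ are equivalent.
\begin{itemize}
\item[(a)] $\Def_A=\Sigma_\fg$.
\item[(b)] $\Def_A$ is a sheaf.
\item[(c)] $\pi_0\Def_A\cong\pi_0\Sigma_\fk$ for some dg Lie algebra $\fk$.
\item[(d)] $D=\pi_0\Def_A$ satisfies Schlessinger's condition \textup{(H1)} of \cite{S}: the map $D(R_1\times_{R_0}R_2)\to D(R_1)\times_{D(R_0)}D(R_2)$ is onto whenever $R_1\to R_0$ is onto.
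\end{itemize}
\end{stat}

If $H(A)$ is bounded above, every $z$ is effective by \ref{transfer}. Sheafification then changes nothing, and one is back at the theorems of Hinich and Pridham.

\subsection{First order criterion}
A finite set of operators on a vector space is \emph{locally nilpotent} if each vector is killed by all sufficiently long products of them.

We say that $A$ has \emph{perfect cotangent complex} if $\Der(A,-)$ commutes, up to quasi-isomorphism, with direct sums of $A$-modules. This holds, for instance, if the cofibrant algebra $A$ is finitely generated.

\begin{stat}{Theorem}{crit}
If $A$ has perfect cotangent complex, the following are equivalent.
\begin{itemize}
\item[(a)] $\Def_A=\Sigma_\fg$ on $\dgar$.
\item[(b)] $\Def_A(R)=\Sigma_\fg(R)$ for all $R\in\dgar$ with $\fm^2=0$.
\item[(c)] Every finite set of homogeneous classes in $H^{>0}(\fg)$ is locally nilpotent on $H(A)$.
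\end{itemize}
\end{stat}

Without the hypothesis on $A$, neither a test of bounded order nor a test on cohomology is possible.

\begin{stat}{Theorem}{sharp}
For every $r\geq2$ there are algebras $A$ and $A'$, over non-positively graded operads, with the following properties.

\textup{(1)} $\Def_A(R)=\Sigma_{T_A}(R)$ for all $R\in\dgar$ with $\fm^r=0$.

\textup{(2)} $\Def_A(R)\neq\Sigma_{T_A}(R)$ for some $R\in\art$ with $\fm^{r+1}=0$.

\textup{(3)} $\Def_{A'}=\Sigma_{T_{A'}}$ on all of $\dgar$.

\textup{(4)} The pairs $(H(T_A),H(A))$ and $(H(T_{A'}),H(A'))$, each consisting of a graded Lie algebra and a module, are isomorphic and finite-dimensional in each degree.
\end{stat}

The theorems are proved in Section~\ref{s-final}.

\subsection{Example}
The counterexample of \cite{H} is the acyclic complex
$$\cdots\xrightarrow{\epsilon}R\xrightarrow{\epsilon}R\xrightarrow{\epsilon}\cdots$$
over $R=k[\epsilon]/(\epsilon^2)$. It is not effective. In this case $R^\sharp=k[s,e]/(s^2,e^2)$ and $\epsilon\mapsto se$. By Theorem~\ref{main}, the corresponding complex over $R^\sharp$, with all differentials $se$, is a deformation of its reduction.

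\section{Rees extension}\label{s-rees}

\subsection{Definition}\label{rees}
Let $R\in\dgar$, and let $\nu\geq1$ be minimal with $\fm^\nu=0$. Put $\fm^i=R$ for $i\leq0$ and define
$$\CR=\bigoplus_{i\in\mathbb Z}\fm^is^{-i}\subset R[s,s^{-1}],\qquad R^\sharp=\CR/s^\nu\CR,$$
where $s$ is a closed variable of degree $0$ and weight $1$.

Since $\CR/s\CR=\gr_\fm R$, the algebra $R^\sharp$ belongs to $\dgar$ and has dimension $\nu\dim R$. It belongs to $\art$ if $R$ does. Its weight zero part is $R/\fm^\nu=R$, so $R\to R^\sharp$ is pure.

\subsection{Properties}

\begin{stat}{Proposition}{eff}
If a dg $R$-module $F$ is free as a graded module, then $R^\sharp\otimes_RF$ is effective over $R^\sharp$.
\end{stat}
\begin{proof}
Put $\CF=\CR\otimes_RF$. Multiplication by $s$ is injective on $\CR$ and on $\CF$. Hence $(\CR/s^j)\Lot_\CR\CF\to\CF/s^j$ is a quasi-isomorphism for every $j\geq1$. It follows that $\CF/s^j$ is effective over $\CR/s^j$ if and only if $k\Lot_\CR\CF\to k\otimes_\CR\CF$ is a quasi-isomorphism. This condition does not involve $j$.

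Now $\fm\subset s\CR$, so $R\to\CR/s$ factors through $k$. Thus $\CF/s$ is induced from a complex of vector spaces, and is effective. The condition therefore holds, and we take $j=\nu$.
\end{proof}

\begin{stat}{Lemma}{inj}
Let $(R',\fn)\in\dgar$ have a weight grading with weight zero part $R$. Then $\pi_0\Sigma_\fg(R)\to\pi_0\Sigma_\fg(R')$ is injective.
\end{stat}
\begin{proof}
Suppose that $z,z'\in\MC(\fm\otimes\fg)$ and $z'=g(z)$ with $g\in\exp(\fn\otimes\fg)^0$. The powers of $\fn$ are weight-homogeneous. Successive approximation modulo these powers gives $g=e^xe^y$, where $x$ has weight zero and $y$ has no component of weight zero. Then $e^y(z)=e^{-x}(z')$ has weight zero, and
$$e^y(z)-z=-\frac{e^{\ad y}-1}{\ad y}(w),\qquad w=dy+[z,y].$$
The element $w$ has no component of weight zero. If $w\in\fn^i\otimes\fg$, the right side is $-w$ modulo $\fn^{i+1}$, and comparing weights gives $w\in\fn^{i+1}\otimes\fg$. So $w=0$ and $z'=e^x(z)$.
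\end{proof}

\subsection{Descent}

\begin{stat}{Proposition}{sheaf}
For every dg Lie algebra $\fg$ the functor $\Sigma_\fg$ is a sheaf.
\end{stat}
\begin{proof}
Let $R\to R'$ be pure, with retraction $\rho$. Put $R_n=R'^{\,\otimes_R(n+1)}$, so that $R_{-1}=R$. We use induction on $\nu$. If $R=k$, the augmentation of $R'$ splits the coaugmented cosimplicial algebra $R_\bullet$, and every functor satisfies descent.

Otherwise let $I=\fm^{\nu-1}$. The map $R/I\to R'/IR'$ is pure, and descent holds for it by induction. The maps $\Sigma_\fg(R_n)\to\Sigma_\fg(R_n/IR_n)$ are fibrations. Fix a vertex of $\Sigma_\fg(R/I)$, and let $X_n$ be the fibres over its images. It suffices to prove that $X_{-1}\to\holim_{n\geq0}X_n$ is a weak equivalence.

Lift the vertex to $z\in(\fm\otimes\fg)^1$. Then $c=dz+\frac12[z,z]$ is a cocycle of $I\otimes\fg$. Put $L_n=IR_n\otimes\fg$. Since $\fm I=0$,
$$X_n=\{y\in(\Omega_\bullet\otimes L_n)^1\mid dy=-c\}.$$
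For any complex $L$, the map $d:(\Omega_\bullet\otimes L)^1\to Z^2(\Omega_\bullet\otimes L)$ is a fibration with contractible source, and its target is the derived mapping space $\operatorname{Map}(k,L[2])$. So $X_n$ is the homotopy fibre at $-c$ of $\{0\}\to\operatorname{Map}(k,L_n[2])$.

Finally, the maps $\rho\otimes1:IR_n\to IR_{n-1}$ commute with the internal differentials and contract the Amitsur complex
$$0\to I\to IR_0\to IR_1\to\cdots.$$
Hence $L_{-1}\simeq\holim_{n\geq0}L_n$. Mapping spaces and homotopy fibres commute with homotopy limits, which proves the claim.
\end{proof}

\section{Locally nilpotent classes}\label{s-nil}

Throughout this section $\fh=H(\fg)$ and $M=H(A)$.

\subsection{Square-zero bases}
Let $R=k\oplus V$ with $V^2=0$ and zero differential, and let $v_1,\dots,v_p$ be a homogeneous basis of $V$. The first lemma is a standard instance of Koszul duality.

\begin{stat}{Lemma}{sq}
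Let $\xi_i$ be closed endomorphisms of degree $1-|v_i|$ of a complex $X$. Then $F=(R\otimes X,d+\sum v_i\xi_i)$ is effective if and only if $\{\xi_1,\dots,\xi_p\}$ is locally nilpotent on $H(X)$.
\end{stat}
\begin{proof}
By the perturbation lemma we may assume $X=H(X)$. If the set is locally nilpotent, $X$ is a filtered union of finite-dimensional stable graded subspaces. So $F$ is effective by \ref{elem}.

Conversely, compute $k\Lot_RF$ as $T(V[1])\otimes R\otimes X$, using the bar resolution. The cycle equation forces a cycle lying over $m\in X$ to have the components
$$\pm[v_{i_1}|\cdots|v_{i_j}]\otimes1\otimes\xi_{i_j}\cdots\xi_{i_1}m.$$
Only finitely many of these can be nonzero.
\end{proof}

\begin{stat}{Lemma}{adj}
Let $A$ have perfect cotangent complex. If a finite set of homogeneous classes in $\fh^{>0}$ is locally nilpotent on $M$, then its adjoint action on $\fh$ is locally nilpotent.
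\end{stat}
\begin{proof}
Choose cocycles $\xi_i$ representing the classes, and take $R$ as above with $|v_i|=1-|\xi_i|$. By Lemma~\ref{sq}, $z=\sum v_i\xi_i$ is effective. So a cofibrant resolution $B\to A_z$ reduces modulo $\fm$ to a quasi-isomorphism of cofibrant algebras.

For any $A_z$-module $X$, the map $\Der_R(A_z,X)\to\Der_R(B,X)$ is then a quasi-isomorphism. Indeed, it is one for $\fm X$ and for $X/\fm X$, by homotopy invariance of derivations \cite[\S\S7--8]{Hh}. Consequently $\Der_R(A_z,-)$ preserves quasi-isomorphisms.

Let $P\to k$ be a semifree resolution over $R$, and consider
$$P\otimes_R\Der_R(A_z,A_z)\to\Der_R(A_z,P\otimes_RA_z)\to\Der_R(A_z,A)=\fg.$$
The second map is a quasi-isomorphism since $z$ is effective. Filter the first by $\fm P\subset P$. Its graded pieces have the form $L\otimes\fg\to\Der(A,L\otimes A)$ with $L$ a complex of vector spaces, and these are quasi-isomorphisms by hypothesis.

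Thus $\Der_R(A_z,A_z)=(R\otimes\fg,d+\ad z)$ is effective. Apply Lemma~\ref{sq} to $X=\fg$.
\end{proof}

\subsection{Arbitrary bases}
The next statement needs no finiteness assumption on $A$.

\begin{stat}{Proposition}{flow}
Suppose that every finite set of homogeneous classes in $\fh^{>0}$ is locally nilpotent on $M\oplus\fh$. Then $\Def_A=\Sigma_\fg$ on $\dgar$.
\end{stat}
\begin{proof}
We use the minimal $L_\infty$-structure on $\fh$ and the morphism $\mu$ of \ref{transfer}.

Fix $R$. By killing cycles, construct a commutative dg $R$-algebra $P$ with a quasi-isomorphism $P\to k$, freely generated by variables of negative degrees, finitely many in each degree. Let $P^+$ be the kernel of $P\to k$. For $\zeta\in\MC(\fm P\otimes\fh)$ put
$$F(\zeta)=(P\otimes M,d+\mu(\zeta)).$$
We shall prove that $F(\zeta)\cong F(0)$ as dg $P$-modules. This suffices. Indeed, for $\zeta\in\MC(\fm\otimes\fh)$ it shows that $P\otimes_RM_\zeta\to k\otimes_RM_\zeta$ is a quasi-isomorphism, so $M_\zeta$ is effective.

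Assume $\zeta\in\fm^aP\otimes\fh$ with $a\geq1$. Since $\fm$ is nilpotent, it is enough to move $\zeta$ into $\fm^{a+1}P\otimes\fh$ without changing $F(\zeta)$ up to isomorphism. Put
$$Z=\{p\in P^+\mid dp\in\fm^aP\},\qquad Q=\fm^aP\big/\bigl(\fm^{a+1}P+d(Z\cap\fm P)\bigr).$$
A bar denotes the image in $Q$. Multiplication by $Z$ is well defined on $Q$, since $p\,dq=\pm d(pq)\mp(dp)q$ for $p\in Z$ and $q\in Z\cap\fm P$. Elements of $Z$ of degree zero lie in $\fm$, so they act on $Q$ by zero.

\smallskip
1. \emph{Gauge flows are polynomial.} For $x\in(Z\otimes\fh)^0$ consider
\begin{equation}\label{ode}
\dot\zeta_t=dx+[\zeta_t,x]+\tfrac12[\zeta_t,\zeta_t,x]+\cdots,\qquad\zeta_0=\zeta.
\end{equation}
Modulo $\fm P$, the element $x$ involves finitely many classes of $\fh$, all of positive degree. So $x$ acts locally nilpotently on $(\fm^bP/\fm^{b+1}P)\otimes(M\oplus\fh)$ for each $b\geq0$.

Modulo $\fm^aP$, equation (\ref{ode}) has the solution $0$. To lift a polynomial solution from $P/\fm^bP$ to $P/\fm^{b+1}P$, one has to solve an equation $\dot u=[u,x]+f(t)$ in $(\fm^bP/\fm^{b+1}P)\otimes\fh$, with $f$ polynomial. By local nilpotence its solutions are polynomial. Hence (\ref{ode}) has a solution in $(\fm^aP\otimes\fh)[t]$.

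By \ref{transfer}, the differential $D_t$ of $F(\zeta_t)$ satisfies $\dot D_t=[D_t,X_t]$, where $X_t$ is polynomial in $t$ and congruent to $\mu_1(x)$ modulo $\fm$. The same induction shows that $\dot v=-X_tv$ has a polynomial solution for every initial value in $P\otimes M$. If $v_t$ is a solution, so is $D_tv_t$. Thus $v_0\mapsto v_1$ is a map of dg $P$-modules $F(\zeta_0)\to F(\zeta_1)$. It reduces modulo $\fm$ to $e^{-\mu_1(x)}$, so it is an isomorphism.

In $Q\otimes\fh$, equation (\ref{ode}) becomes
\begin{equation}\label{lin}
\frac{d}{dt}\ol{\zeta_t}=\ol{dx}+[\ol{\zeta_t},x].
\end{equation}
Here the operator $[-,x]$ strictly lowers the degree of the factor $Q$.

\smallskip
2. \emph{The component of $\ol\zeta$ of highest $Q$-degree lies in $\ol{dZ}\otimes\fh$.}
Consider the tower of artinian algebras $P_j=P/(P^{<-j}+dP^{-j-1})$, $j\geq0$. It starts with $k$, and its transition maps have acyclic kernels.

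The tower can be refined so that each kernel is acyclic and killed by the maximal ideal. Indeed, a nonzero acyclic ideal contains, in its lowest degree, an element $p\neq0$ killed by the maximal ideal. Then $p$ and $dp$ span an acyclic ideal killed by the maximal ideal, and one continues in the quotient.

Along this tower we construct $x\in\varprojlim(P_j^+\otimes\fh)^0$ whose flow (\ref{ode}) has $\zeta_1=0$. Suppose that $x$ has this property modulo a kernel $J$, and lift it arbitrarily. Then $\zeta_1$ is a cocycle of $J\otimes\fh$, hence equals $dx'$ with $x'\in J\otimes\fh$. Replace $x$ by $x-x'$.

The resulting $x$ may be an infinite sum, but its coefficients lie in $Z$. To see this, work in $P_j/\fm^aP_j$, with maximal ideal $\fn$. There $\zeta_0=\zeta_1=0$. If $dx\in\fn^i\otimes\fh$, then $\zeta_t\equiv t\,dx$ modulo $\fn^{i+1}$, so $dx\in\fn^{i+1}\otimes\fh$. Hence $dx$ and $\zeta_t$ vanish modulo $\fm^aP$.

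So (\ref{lin}) holds for this $x$, degree by degree in $Q$. Solve it backwards from $\ol{\zeta_1}=0$. We find that $\ol\zeta$ equals $-\ol{dx}$ plus terms obtained by applying $[-,x]$ at least once to $\ol{dx}$. Thus $\ol\zeta$ and $-\ol{dx}$ have the same highest component.

\smallskip
3. \emph{Conclusion.} The finitely many coefficients of $\ol\zeta\in Q\otimes\fh$ have positive degrees. By hypothesis they generate, under the binary bracket, a finite-dimensional graded Lie algebra $\fl\subset\fh$.

By step 2, the highest component of $\ol\zeta$ is $\ol{dx}$ for some $x\in(Z\otimes\fl)^0$. Apply the flow of $-x$, as step 1 allows. By (\ref{lin}), the new $\ol\zeta$ still lies in $Q\otimes\fl$, and its highest $Q$-degree has dropped. Since $\ol\zeta$ has total degree $1$ and $\fl$ is bounded, finitely many repetitions give $\ol\zeta=0$.

Now $\zeta\equiv dx$ modulo $\fm^{a+1}P$ for some $x\in((Z\cap\fm P)\otimes\fh)^0$. The flow of $-x$ takes $\zeta$ into $\fm^{a+1}P\otimes\fh$.
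\end{proof}

\section{A large Yoneda algebra}\label{s-yon}

Fix $r\geq2$ and put $n=r-1$. All objects in this section carry a weight. The \emph{strand} of a bihomogeneous element is the sum of its weight and its degree.

\subsection{The ring}
Let
$$S=\bigotimes_{a=1}^rk[x_a,y_a]/(x_a,y_a)^2,$$
with variables of weight $1$, and put $\omega=y_1\cdots y_r$. The minimal free resolution $L$ of $k$ over $S$ is a tensor product of bar resolutions, so its generators have strand $0$.

Let $C\neq0$ be a finite-dimensional vector space with anticommuting involutions $\gamma_1,\dots,\gamma_r$, for instance a Clifford algebra. The operator $\lambda=\sum x_a\gamma_a$ on $S\otimes C$ has square zero, and
\begin{equation}\label{ker}
\ker\lambda=\operatorname{im}\lambda\oplus\omega C.
\end{equation}
Indeed, $\lambda$ preserves the decomposition of $S\otimes C$ according to which of the $y_a$ divide a monomial. On a summand where $y_b$ is absent, $\gamma_b\partial_b$ is a contracting homotopy, where $\partial_b$ acts on the $b$-th factor by $x_b\mapsto1$, $1\mapsto0$. The remaining summand is $\omega C$.

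Give $C$ weight $1$ and define
$$N=(S\otimes C)/\ker\lambda,\qquad R=S\oplus N,\qquad N^2=0.$$
The maximal ideal of $R\in\art$ lives in weights $1,\dots,r$. Hence $\fm^{r+1}=0$.

\subsubsection{}
Let $\Pi$ be the complex $\cdots\xrightarrow{\lambda}S\otimes C\xrightarrow{\lambda}S\otimes C$ in degrees $\leq0$, weighted so that its generators have strand $1$. Let $K\subset\Pi$ consist of $\omega C$ in every degree. It is a sum of shifts of $k$, of strand $r+1$. By (\ref{ker}), $\Pi/K\to N$ is a quasi-isomorphism. This gives a triangle $\Pi[1]\to N[1]\to K[2]$ in the derived category $D(S)$.

Put $W=H(N[1]\Lot_Sk)$. The long exact sequence shows that $W$ lives in strands $0$ and $n$, and that its strand $n$ maps isomorphically onto $K[2]\otimes\Tor^S(k,k)$.

For each $i\geq1$ choose $0\neq c_i\in K[2]$ of degree $-i-1$. Let $\tau_i\in W^{-i-1}$ be the element of strand $n$ corresponding to $c_i\otimes1$. Represent it by a homogeneous cycle in $N[1]\otimes_SL^{-i}$. This cycle is a chain map
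$$t_i:Y_i\to N[1],\qquad Y_i=\Hom_S(L^{\geq-i},S)[i+1].$$
The complex $Y_i$ is minimal and lies in degrees $[-i-1,-1]$. We weight it so that $t_i$ preserves weights; its generators then have strand $n$.

The induced map $\bar t_i:Y_i\otimes_Sk\to W$ has image $k\tau_i$. Indeed, the composite $Y_i\to K[2]$ corresponds to the element $c_i\otimes1$ of $H(K[2]\otimes_SL^{\geq-i})\subset K[2]\otimes\Tor^S(k,k)$. So it is the projection $Y_i\to S[i+1]$ followed by $1\mapsto c_i$. After $-\Lot_Sk$ its image on cohomology is spanned by $c_i\otimes1$. Since $\bar t_i$ takes values in strand $n$, the claim follows.

\subsection{The complex}
Put $G_0=S$, $G_i=Y_i\otimes_SG_{i-1}$ and $G_*=\bigoplus G_i$. The maps $t_i\otimes1$ define a chain map $\theta:G_*\to N[1]\otimes_SG_*$, zero on $G_0$. Since $N^2=0$,
$$G=(R\otimes_SG_*,\,d+\theta)$$
is a complex. It is a minimal complex of finitely generated free $R$-modules in degrees $\leq0$, because $G_i$ lies in degrees $\leq-i$. Define
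$$U=\Ext_R(k,k),\qquad E=\Ext_R(G,k)=\bigoplus_iE_i,\qquad E_i=\Hom_S(G_i,k).$$
The space $E$ is a left $U$-module by composition. Both $U$ and $E$ have non-positive weights and are finite-dimensional in each degree and in each weight.

\begin{stat}{Proposition}{yon}
\textup{(1)} All strands occurring in $U$ and $E$ are divisible by $n$.

\textup{(2)} The finite-dimensional space $E_{\leq j}=E_0\oplus\dots\oplus E_j$ is stable under $U^{\leq j}$.

\textup{(3)} There is no $j$ such that $U^{>j}$ kills the generator of $E_0$.
\end{stat}
\begin{proof}
View $S$-modules as $R$-modules through $R\to S$. For $X\in D(S)$ there is a natural triangle in $D(R)$
$$N\Lot_SX\to R\Lot_SX\to X\xrightarrow{\alpha_X}N[1]\Lot_SX.$$
The object $N[1]\Lot_Sk$ comes from $D(k)$, so we identify it with $W$. A functional $w$ on $W^{-j}$, where $j\geq1$, gives a class $\alpha_w=w\alpha_k\in U^j$.

The algebra $U$ is generated by $\Ext_S(k,k)$ and the classes $\alpha_w$. To see this, take $\xi\in U^p$. After subtracting an element of $\Ext_S(k,k)$, we may assume that $\xi$ restricts to zero over $S\subset R$. By adjunction it then vanishes on $R\Lot_Sk$, so it factors through $\alpha_k$. Thus $\xi=\sum\xi_w\alpha_w$ with $\xi_w\in U^{<p}$, and we conclude by induction on $p$.

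These generators can be taken of strand $0$ or $-n$, and $E_i$ has strand $-ni$. This proves (1).

The subalgebra $\Ext_S(k,k)$ preserves each $E_i$. It remains to compute the action of $\alpha_w$. Let $\pi:G\to G_*$ be reduction modulo $N$. The identity of graded modules $G\to R\otimes_SG_*$ lifts $\pi$, and fails to be a chain map exactly by $\theta$. Hence $\alpha_{G_*}\pi=\pm\theta\pi$. For $e\in E_{i-1}$, naturality of $\alpha$ now gives
$$\alpha_we=\pm w\circ(t_i\otimes e)=\pm(w\bar t_i)\otimes e\ \in\ \Hom_S(Y_i,k)\otimes E_{i-1}=E_i.$$
So $\alpha_w$ is injective on $E_{i-1}$ if $w(\tau_i)\neq0$, and zero on $E_{i-1}$ otherwise.

In particular, only generators of degree $j+2$ can move an element out of $E_{\leq j}$. This proves (2). If we choose $w_i$ with $w_i(\tau_i)\neq0$, no product $\alpha_{w_i}\cdots\alpha_{w_1}$ kills the generator of $E_0$. This proves (3).
\end{proof}

\section{Final}\label{s-final}

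\subsection{Proof of Theorem~\ref{main}}
Part (1) follows from \ref{rees}, Proposition~\ref{eff} and Lemma~\ref{inj}.

By (1), the inclusion of components $\Def_A\subset\Sigma_\fg$ pulls back, along any vertex of $\Sigma_\fg(R)$, to a covering sieve of $R$. It therefore becomes an equivalence after sheafification \cite[\S6.2.2]{HTT}. Its target is a sheaf by Proposition~\ref{sheaf}. This proves (2), and also the equivalence of (a) and (b) in (3).

Clearly (a) implies (c). Condition (c) implies (d): a gauge transformation over $R_0$ lifts to $R_1$, and after applying the lift the two Maurer--Cartan elements glue.

Assume (d). We show by induction on $\nu$ that every $z\in\MC(\fm\otimes\fg)$ is effective; the case $R=k$ is trivial. Put $I=\fm^{\nu-1}$ and $R'=R^\sharp/\fm^\sharp I$, where $\fm^\sharp$ is the maximal ideal of $R^\sharp$. The weight zero part of $\fm^\sharp I$ is $\fm I=0$. So the weight zero part of $R'$ is $R$. Moreover $I$ is an ideal of $R'$, and
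$$R=R'\times_{R'/I}R/I.$$
The image of $z$ over $R'$ is effective by (1), and its image over $R/I$ is effective by induction. By (d), some effective $z'$ over $R$ becomes equivalent to $z$ over $R'$. By Lemma~\ref{inj}, $z'$ is equivalent to $z$ over $R$. So $z$ is effective, which proves (a). \qed

\subsection{Proof of Theorem~\ref{crit}}
It is clear that (a) implies (b), and (b) implies (c) by Lemma~\ref{sq}. If (c) holds, Lemma~\ref{adj} supplies the hypothesis of Proposition~\ref{flow}, which gives (a). \qed

\subsection{Proof of Theorem~\ref{sharp}}
Take $R$, $G$, $U$, $E$ from Section~\ref{s-yon}. Let $\CO$ be the operad having only unary operations, given by the dg algebra
$$\Lambda=\begin{pmatrix}R&G\\0&k\end{pmatrix}.$$
An $\CO$-algebra is a dg $\Lambda$-module. Equivalently, it is a dg $R$-module $X$ and a complex $Y$ with an $R$-linear chain map $G\otimes Y\to X$. Derivations are endomorphisms.

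The functor $(X,Y)\mapsto X$ has the right adjoint $c(X)=(X,\Hom_R(G,X))$. Both functors preserve quasi-isomorphisms, and the counit is the identity. So $c$ is fully faithful on derived categories.

Let $A$ be a weighted cofibrant resolution of $c(k)$. Then $H(T_A)=U$ and $H(A)=k\oplus E$, with the action by composition.

\subsubsection{}\label{low}
The weight-homogeneous endomorphisms span a dg subalgebra of $T_A$. By adjunction, its cohomology is the sum of the weight components of $U$, while that of $T_A$ is their product in each degree. These agree because each $U^p$ is finite-dimensional. We may thus apply \ref{transfer} to this subalgebra, keeping track of weights.

The map $\mu_j$ has degree $1-j$ and weight zero, so it changes the strand by $1-j$. By Proposition~\ref{yon}(1), $\mu_j=0$ for $2\leq j\leq r-1$.

Let $(R_1,\fn)\in\dgar$ with $\fn^r=0$, and let $\zeta\in\MC(\fn\otimes U)$. Then $\mu(\zeta)=\mu_1(\zeta)$. Since $\zeta$ has finitely many coefficients, Proposition~\ref{yon}(2) shows that $R_1\otimes(k\oplus E_{\leq j})$ is a dg submodule of $(k\oplus E)_\zeta$ for all large $j$. So $(k\oplus E)_\zeta$ is effective by \ref{elem}. This proves (1).

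\subsubsection{}
Let $R$ act on $c(R)$ by multiplication. Then $c(R)$ is an $R\otimes\CO$-algebra, free as a graded $R$-module, with reduction $c(k)$. By \ref{pridham} it is joined to some $A_z$ by strong equivalences.

Suppose that $z$ is effective. Then so is the summand $\Hom_R(G,R)$ of $c(R)$. Let $P$ be the minimal free resolution of $k$ over $R$. The generator of $E_0$ lifts to a cycle of $P\otimes_R\Hom_R(G,R)$. For some $j$ this cycle lies in
$$P^{\geq-j}\otimes_R\Hom_R(G,R)=\Hom_R(G,P^{\geq-j}).$$
So the generator, as a map $G\to k$, factors through $P^{\geq-j}$ and is killed by $U^{>j}$. This contradicts Proposition~\ref{yon}(3), and proves (2).

\subsubsection{}
To construct $A'$, regard $U$ as a dg algebra with zero differential. For each of the left $U$-modules $X=k,U,E$, let $X^!$ be the weightwise dual of the bar construction $B(k,U,X)$. Then $R'=k^!$ is a non-positively graded dg algebra. We order its multiplication so that $X^!=R'\otimes X^*$ is a left module. This module is semifree and depends contravariantly on $X$, and $U^!$ is a resolution of $k$.

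The composite
$$X=\Hom_U(U,X)\to\Hom_{R'}(X^!,U^!)\xrightarrow{\ \sim\ }\Hom_{R'}(X^!,k)=X$$
is the identity, so its first map is a quasi-isomorphism. For $X=U$ that map is a homomorphism of algebras. It makes $U$ act on $U^!$, and the first map is then $U$-linear for each $X$.

Form $\Lambda'$ and $c'$ from $(R',E^!)$ as we formed $\Lambda$ and $c$ from $(R,G)$. Let $A'$ be a cofibrant resolution of $c'(U^!)$ over $\Lambda'\otimes U$. It is also cofibrant over $\Lambda'$, and we regard it as a $\Lambda'$-module.

The case $X=U$ shows that $U\to T_{A'}$ is a quasi-isomorphism. The cases $X=k,E$ show that $A'$ is quasi-isomorphic to $k\oplus E$ as a dg $U$-module. This proves (4).

Finally, over any base $(R_1,\fn)$, each Maurer--Cartan element for $T_{A'}$ is equivalent to some $\zeta\in\MC(\fn\otimes U)$. The module $A'_\zeta$ is joined by strong equivalences to $(R_1\otimes(k\oplus E),d+\zeta)$. The latter is effective, exactly as in \ref{low}. This proves (3). \qed

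\subsection{Concluding remarks}

\subsubsection{}
Finite sets cannot be replaced by single classes in Theorem~\ref{crit}(c). Golod \cite{Go} constructed an infinite-dimensional graded algebra, generated by finitely many elements of degree one, whose augmentation ideal is nil. Take this algebra as $\CO$, and let $A$ be its free module of rank one. Each class in $H^{>0}(T_A)$ is nilpotent, but the set of generators is not locally nilpotent.

\subsubsection{}
The hypothesis of Theorem~\ref{crit} enters only through Lemma~\ref{adj}. So the theorem also holds for any $A$ such that $H(T_A)$ is abelian or bounded above.

\section{Appendix: nerves and minimal models}

\subsection{Comparison with the nerve}

\subsubsection{}\label{elem}
Consider dg $R$-modules that are free as graded modules. Call a map between them a \emph{strong equivalence} if it is a quasi-isomorphism modulo $\fm$. The $\fm$-adic filtration shows that it is then a quasi-isomorphism. So effectivity is invariant under strong equivalences. It also passes to direct summands and filtered unions.

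Let $M$ be a graded vector space bounded above, and let $y\in\MC(\fm\otimes\End M)$. The coefficients of $y$ raise degree, so $(R\otimes M,d+y)$ is semifree. In particular it is effective.

\subsubsection{}\label{pridham}
Let $\CW'(R)$ be the simplicial category of those $R\otimes\CO$-algebras which are free as graded $R$-modules and have cofibrant reduction. Its $n$-simplices of maps are the strong equivalences $B\to\Omega_n\otimes B'$. We use the following results of Pridham \cite[Lemma 1.6, Proposition 2.8, Theorem 2.11]{P}, valid for all $\CO$ and $A$.

\begin{itemize}
\item All arrows of $\CW'(R)$ are homotopy invertible.
\item The assignment $z\mapsto A_z$ identifies $\Sigma_\fg(R)$, naturally in $R$, with the homotopy fibre of $\CW'(R)\to\CW(k)$ at $A$.
\item An $R\otimes\CO$-algebra which is free as a graded $R$-module, and whose reduction is quasi-isomorphic to $A$, is joined to some $A_z$ by strong equivalences.
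\end{itemize}

The next statement is implicit in \cite[2.12]{P}.

\begin{stat}{Proposition}{comp}
$\Def_A(R)$ is naturally equivalent to the union of the effective components of $\Sigma_\fg(R)$.
\end{stat}
\begin{proof}
A cofibrant $R\otimes\CO$-algebra is a retract of a graded-free one with well-ordered generators, in which the differential of each generator involves only earlier ones. Order the monomials by their multisets of generators. This gives a well-ordered filtration whose quotients are induced from complexes of vector spaces. So cofibrant algebras are effective. It follows that $\CW(R)$ is a full subcategory of $\CW'(R)$.

Conversely, if $B\in\CW'(R)$ is effective, a cofibrant resolution of $B$ is a strong equivalence. Hence the nerve of $\CW(R)$ is equivalent to the union of the effective components of the nerve of $\CW'(R)$. Now pass to homotopy fibres.
\end{proof}

\subsection{Minimal models}\label{transfer}
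Let a dg Lie algebra $\fg$ act on a complex $A$, and put $\fh=H(\fg)$, $M=H(A)$. We use homotopy transfer and the invariance of gauge classes under quasi-isomorphisms in the following form; see \cite[\S4]{K} and \cite[\S10.3]{LoV}.

The bracket of $\fh$ extends to an $L_\infty$-structure with zero differential, admitting an $L_\infty$-morphism $f:\fh\to\fg$ that induces the identity on cohomology. Each element of $\MC(\fm\otimes\fg)$ is gauge equivalent to $f(\zeta)$ for some $\zeta\in\MC(\fm\otimes\fh)$.

A contraction of $A$ onto $M$ gives an $L_\infty$-morphism $\End A\to\End M$. Let $\mu:\fh\to\End M$ be the resulting composite. Its components $\mu_j$ have degree $1-j$, and $\mu_1$ is the action on cohomology. By the perturbation lemma, $A_{f(\zeta)}$ is homotopy equivalent over $R$ to
$$M_\zeta=(R\otimes M,d+\mu(\zeta)),\qquad\mu(\zeta)=\sum_{j\geq1}\frac1{j!}\mu_j(\zeta,\dots,\zeta).$$
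If $M$ is bounded above, $M_\zeta$ is effective by \ref{elem}. If $\fg$ and $A$ carry weights, all these maps can be chosen to preserve them.

Finally, the gauge flow (\ref{ode}) preserves the Maurer--Cartan equation, and $\mu$ takes it to a gauge flow. Explicitly, $D_t=d+\mu(\zeta_t)$ satisfies
$$\dot D_t=[D_t,X_t],\qquad X_t=\sum_{j\geq0}\frac1{j!}\mu_{j+1}(\zeta_t,\dots,\zeta_t,x).$$

\end{document}
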